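\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Nor}{\operatorname{Nor}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dc}{/\!/}

\begin{document}
\title{Subnormal fusion subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fusion subcategory is subnormal if the ambient category is obtained from it by a sequence of group extensions. We prove that two subnormal fusion subcategories generate a subnormal one, and that subnormality can be tested on one simple object at a time, or by the absence of cycles in a directed graph. No commutativity of the fusion rules is assumed. The results hold for all finite hypergroups, in particular for based rings and association schemes, and they contain Wielandt's theorems on finite groups. As applications we extend to this setting the Baer--Suzuki theorem and Thompson's criterion of solvability.
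\end{abstract}
\maketitle

\section{Introduction}

Many fusion categories are built from smaller ones by repeated group extensions. This is how nilpotent fusion categories are defined \cite{GN}, and through them the solvable and weakly group-theoretical ones \cite{ENO2}. The same construction gives the residually thin hypergroups and association schemes of \cite{FZ, Z}. Let us call a fusion subcategory $\D\subseteq\C$ \emph{subnormal} if $\C$ is obtained from $\D$ in this way. For pointed categories this is the usual notion of a subnormal subgroup, and there two theorems of H.~Wielandt govern the subject. In a finite group, the subnormal subgroups form a sublattice of the lattice of all subgroups \cite{W1}, and a subgroup $A$ is subnormal as soon as it is subnormal in each of the groups $\la A, g^{-1}Ag\ra$ \cite{W2}.

The purpose of this paper is to prove both theorems for arbitrary fusion categories and, more generally, for finite hypergroups.

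The closest results we know of concern nilpotency, that is, subnormality of the trivial subcategory, and they assume commutativity. Galindo, Rowell and Wang \cite{GRW} proved that a braided fusion category is nilpotent if and only if it is acyclic, a condition that arose in quantum error correction \cite{DP}. Cohen and Westreich \cite{CW} gave a related spectral criterion for semisimple Hopf algebras with commutative character algebra. In the commutative case the simple objects $X$ with $X^*\ot X\in\D$ span a subcategory \cite[Remark 4.9]{GN}, and one can argue by induction from below. Gelaki \cite{G} has recently extended this construction to categories in which all the classes $[X][X^*]$ are central. In general these objects do not span a subcategory (Example~\ref{no commutator}). Nor can the problem be moved into a group of which the given hypergroup is a double coset space, since some hypergroups of nilpotency class two do not come from any association scheme \cite{M}.

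The difficulty is that a fusion subcategory has no conjugates. We use in their place the sets $X^*\D X$, which need not be closed under tensor product. Our main observation is that such a set behaves like a subgroup in every grading of every fusion subcategory: its degrees form a group, and this group is subnormal if $\D$ is. With this in hand, we follow the outline of Wielandt's arguments (see \cite[Chapter 2]{I}).

The paper is arranged as follows.

Section 2 collects what we need about hypergroups, gradings and subnormal closed subsets.

In Section 3 we prove the observation above (Proposition~\ref{key}) and deduce the join theorem (Theorem~\ref{join}). It implies that the subnormal fusion subcategories of any fusion category form a sublattice of the lattice of all fusion subcategories.

In Section 4 we describe the minimal situation in which subnormality fails (Theorem~\ref{zipper}) and obtain three criteria of subnormality (Theorem~\ref{criteria}). Their special case for the trivial subcategory removes the braiding from the theorem of \cite{GRW}.

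Section 5 contains applications. Theorem~\ref{BS} extends the Baer--Suzuki theorem. For example, in characteristic $0$, if each object $X\ot X^*$ with $X$ simple generates a subcategory whose dimension is a power of a fixed prime $p$, then the dimension of $\C_{ad}$ is a power of $p$. We also show that a finite hypergroup is solvable if all its closed subsets with two generators are (Theorem~\ref{thompson}), and we find the prime divisors of the dimension of the adjoint subring of a nilpotent based ring (Theorem~\ref{primes}).

\section{Preliminaries}

Fusion categories are taken over an algebraically closed field, whose characteristic is arbitrary except in Corollary~\ref{p-power}. Based rings are unital and of finite rank. We refer to \cite{ENO1, GN} for these notions and to \cite{Z} for hypergroups. The lemmas of this section are elementary, and we prove them for completeness.

\subsection{Hypergroups}

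\begin{definition}
A \emph{hypergroup} is a set $H$ with an element $e$, an involution $x\mapsto x^*$, and a product that assigns to $x,y\in H$ a non-empty subset $xy\subseteq H$, such that for all $x,y,z\in H$:
\begin{enumerate}
\item[(1)] $(xy)z=x(yz)$ and $ex=xe=\{x\}$;
\item[(2)] $z\in xy\iff y\in x^*z\iff x\in zy^*$.
\end{enumerate}
Here the product of two subsets is the union of the products of their elements.
\end{definition}

It follows that $e\in x^*x$, $e\in xx^*$ and $(xy)^*=y^*x^*$. A subset is \emph{closed} if it contains $e$ and is stable under the product and the involution. We write $\la U\ra$ for the closed subset generated by $U$. If $E$ and $F$ are closed, then by (2) the double cosets $ExF$ form a partition of $H$.

\begin{example}\label{examples}
\begin{enumerate}
\item[(1)] The basis of a based ring is a hypergroup, with $xy$ the set of basic elements occurring in the product. Closed subsets correspond to based subrings and, for the Grothendieck ring of a fusion category, to fusion subcategories.
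\item[(2)] The relations of an association scheme form a hypergroup under the complex product.
\item[(3)] The double cosets of a subgroup $A$ of a group $G$ form a hypergroup $G\dc A$. Its closed subsets correspond to the subgroups containing $A$. For $A=1$ we get $G$ itself.
\end{enumerate}
\end{example}

\subsection{Gradings}

Let $H$ be a hypergroup. For a closed subset $F$ put
\[
\Nor(F)=\{x\in H\mid x^*Fx\subseteq F \text{ and } xFx^*\subseteq F\}.
\]
This is a closed subset containing $F$. If $K$ is closed and $F\subseteq K\subseteq\Nor(F)$, we say that $F$ is \emph{strongly normal} in $K$ and write $F\lhd K$. A \emph{grading} of $K$ by a group $G$ is a map $\pi:K\to G$ such that $\pi(z)=\pi(x)\pi(y)$ whenever $z\in xy$.

\begin{lemma}\label{quotient}
One has $F\lhd K$ if and only if $F=\pi^{-1}(1)$ for some grading $\pi$ of $K$. In this case the sets $xF=Fx$, $x\in K$, form a group $K/F$, and $x\mapsto xF$ is a grading. The closed subsets between $F$ and $K$ correspond bijectively to the subgroups of $K/F$, and strong normality corresponds to normality.
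\end{lemma}
\begin{proof}
A grading satisfies $\pi(e)=1$ and $\pi(x^*)=\pi(x)^{-1}$, so $\pi^{-1}(1)\lhd K$. Conversely, let $F\lhd K$. Then $Fx\subseteq xx^*Fx\subseteq xF$, and similarly $xF\subseteq Fx$. If $z,z'\in xy$, then $z^*z'\subseteq y^*x^*xy\subseteq F$, so $z'\in zF$. Hence $(xF)(yF)=xyF$ is a single coset, and the cosets form a group. The last assertion follows, since a closed subset containing $F$ is a union of cosets.
\end{proof}

Thus a fusion subcategory is strongly normal precisely when it is the trivial component of a grading.

For closed subsets $S\subseteq K$ put $S^K=\la x^*Sx\mid x\in K\ra$. For $S=\{e\}$ we write $K_{ad}$ instead. In that case the next lemma gives the universal grading of \cite[Theorem 3.5]{GN}, and $K_{ad}$ is the thin residue of \cite{Z}.

\begin{lemma}\label{closure}
The set $S^K$ is the smallest strongly normal closed subset of $K$ containing $S$.
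\end{lemma}
\begin{proof}
Only the relation $S^K\lhd K$ needs a proof. Let $x,y\in K$. The set $y^*x^*Sxy$ is the union of the sets $a^*Sb$ with $a,b\in xy$. Since $x\in by^*$, we have $a\in by^*y$, and therefore $a^*Sb\subseteq (y^*y)(b^*Sb)\subseteq S^K$. So $y^*uy\subseteq S^K$ for every generator $u$ of $S^K$. The set of generators is stable under the involution, and
\[
y^*u_1\cdots u_my\subseteq(y^*u_1y)\cdots(y^*u_my)
\]
because $e\in yy^*$. Hence $y^*S^Ky\subseteq S^K$.
\end{proof}

\subsection{Subnormal closed subsets}

\begin{definition}
A closed subset $S$ is \emph{subnormal} in $K$ if there is a chain
\begin{equation}\label{chain}
S=F_n\lhd F_{n-1}\lhd\cdots\lhd F_0=K.
\end{equation}
The hypergroup $K$ is \emph{nilpotent} if $\{e\}$ is subnormal in $K$.
\end{definition}

For based rings and fusion categories this is nilpotency in the sense of \cite{GN}. In \cite{FZ, Z} such hypergroups are called residually thin.

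Subnormality is transitive. Intersecting \eqref{chain} with a closed subset $L$ shows that $S\cap L$ is subnormal in $K\cap L$. In particular, $S$ is subnormal in every closed subset between $S$ and $K$, and the intersection of two subnormal closed subsets is subnormal.

The \emph{descending series} of $S$ in $K$ is defined by $K_0=K$ and $K_{i+1}=S^{K_i}$. If \eqref{chain} is given and $K_i\subseteq F_i$, then $S\subseteq F_{i+1}\cap K_i\lhd K_i$, so $K_{i+1}\subseteq F_{i+1}$. Hence $S$ is subnormal in $K$ if and only if $K_n=S$ for some $n$.

\begin{lemma}\label{step}
Suppose that $S$ is subnormal but not strongly normal in $K$. Then there is $x\in K$ such that $x^*Sx\subseteq\Nor(S)$ and $x^*Sx\not\subseteq S$.
\end{lemma}
\begin{proof}
Let $n$ be minimal with $K_n=S$. Then $n\geq2$ and $K_{n-1}\neq S$. So one of the sets $x^*Sx$, $x\in K_{n-2}$, which generate $K_{n-1}$, is not contained in $S$. It is contained in $K_{n-1}\subseteq\Nor(S)$.
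\end{proof}

The set $x^*Fx$ is not closed in general, but it is closed if $F$ contains $xx^*$. In that case we denote it by $F^x$.

\begin{lemma}\label{conjugation}
Let $x\in H$.
\begin{enumerate}
\item[(1)] The map $F\mapsto F^x$ is an inclusion preserving bijection from the closed subsets containing $xx^*$ to those containing $x^*x$, with inverse $F\mapsto F^{x^*}$. It preserves the relation $\lhd$, and $H^x=H$.
\item[(2)] If $S\subseteq K$ are closed and $x\in\Nor(S)\cap\Nor(K)$, then $x\in\Nor(S^K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $xx^*\subseteq F$, then $(x^*Fx)(x^*Fx)\subseteq x^*Fx$, so $F^x$ is closed. It contains $x^*x$, and $xF^xx^*=xx^*Fxx^*=F$. This gives the bijection, which takes the largest element $H$ to $H$. Let $xx^*\subseteq E\lhd F$ and let $y\in x^*fx$ with $f\in F$. Then
\[
y^*E^xy\subseteq x^*f^*(xx^*Exx^*)fx=x^*f^*Efx\subseteq E^x .
\]
Hence $E^x\lhd F^x$.

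(2) The set $S$ contains $xx^*$ and $x^*x$, and $S^x\subseteq S=(S^{x^*})^x\subseteq S^x$. So $S^x=S$, and likewise $K^x=K$. By (1), the map $E\mapsto E^x$ is an automorphism of the partially ordered set of closed subsets $E$ with $S\subseteq E\lhd K$. It therefore fixes the least element $S^K$, and so does its inverse.
\end{proof}

\section{The join of subnormal closed subsets}

\subsection{The degrees of $x^*Fx$}

Fix closed subsets $N\lhd L$ of a hypergroup $H$. For a closed subset $F\subseteq H$ and an element $x\in H$, let
\[
G(F,x)\subseteq L/N
\]
be the image of $L\cap x^*Fx$. No relation between $F$, $x$ and $L$ is assumed.

The proof of the next proposition uses the action of a grading group on the components of a module, as in \cite[Proposition 5.1]{GN}. We apply it from the left and from the right at the same time.

\begin{proposition}\label{key}
\begin{enumerate}
\item[(1)] The group $L/N$ acts by right multiplication on the set $\Omega(F)$ of double cosets $FwN$, $w\in H$. The stabilizer of $FxN$ is $G(F,x)$. In particular, $G(F,x)$ is a subgroup.
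\item[(2)] If $E\lhd F$, then $G(E,x)$ is a normal subgroup of $G(F,x)$. Hence if $T$ is subnormal in $F$, then $G(T,x)$ is subnormal in $G(F,x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $y\in L$ we have $(FwN)(yN)=FwyN$. If $a,b\in wy$, then $w\in by^*$, and so $a\in by^*y\subseteq bN$. Thus $FwyN$ is a single double coset. By associativity we obtain an action.

The coset $yN$ fixes $FxN$ if and only if $x\in FxyN$, that is, if and only if $xyN$ meets $Fx$. This means that $xy'$ meets $Fx$ for some $y'\in yN$, or equivalently that $yN$ meets $x^*Fx$.

(2) By the mirror image of the argument in (1), the group $F/E$ acts on $\Omega(E)$ by left multiplication. This action commutes with the right action of $L/N$, by associativity. Let $\Phi\subseteq\Omega(E)$ be the set of double cosets contained in $FxN$. It is the orbit of $ExN$ under $F/E$, and it is stable under $G(F,x)$.

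The action of $G(F,x)$ on $\Phi$ commutes with a transitive action. So all points of $\Phi$ have the same stabilizer in $G(F,x)$, and this stabilizer is the kernel of the action. An element of $L/N$ that fixes $ExN$ also fixes $FxN=F(ExN)$. Therefore the stabilizer of $ExN$ in $G(F,x)$ is $G(E,x)$, and this subgroup is normal.
\end{proof}

\subsection{The join theorem}

We begin with the case in which one of the two subsets normalizes the other. The auxiliary subset $F$ in the statement will be needed in Section 4.

\begin{lemma}\label{normalizing}
Let $S$ be subnormal in $K$, let $T$ be subnormal in $F$, and let $x\in H$. Suppose that
\[
x^*Tx\subseteq K\subseteq x^*Fx\qquad\text{and}\qquad x^*Tx\subseteq\Nor(S).
\]
Then $\la S,x^*Tx\ra$ is subnormal in $K$.
\end{lemma}
\begin{proof}
Put $U=x^*Tx$, and let $K=K_0\supseteq\cdots\supseteq K_n=S$ be the descending series of $S$. By Lemma~\ref{conjugation}(2) and induction, $U\subseteq\Nor(K_i)$ for all $i$. Put $L_i=\la K_i,U\ra$, so that $L_0=K$ and $L_n=\la S,U\ra$. The closed subset $\Nor(K_{i+1})$ contains $K_i$ and $U$, hence $K_{i+1}\lhd L_i$.

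Apply Proposition~\ref{key} with $N=K_{i+1}$ and $L=L_i$. Since $L_i\subseteq x^*Fx$, the group $G(F,x)$ is all of $L_i/K_{i+1}$. Since $U\subseteq L_i$, the subgroup $G(T,x)$ is the image of $U$, and so it equals $L_{i+1}/K_{i+1}$. Thus $L_{i+1}/K_{i+1}$ is subnormal in $L_i/K_{i+1}$. By Lemma~\ref{quotient}, $L_{i+1}$ is subnormal in $L_i$ for every $i$, as required.
\end{proof}

\begin{theorem}\label{join}
Let $H$ be a finite hypergroup or, more generally, a hypergroup with the ascending chain condition on subnormal closed subsets. Let $S$ and $T$ be subnormal in $H$. Then $\la S,x^*Tx\ra$ is subnormal in $H$ for every $x\in H$. In particular, $\la S,T\ra$ is subnormal in $H$.
\end{theorem}
\begin{proof}
By Lemma~\ref{conjugation}(1) we have $y^*Hy=H$ for all $y\in H$, so Lemma~\ref{normalizing} is available with $K=F=H$.

Put $J=\la S,x^*Tx\ra$. Let $S_0$ be maximal among the closed subsets that lie between $S$ and $J$ and are subnormal in $H$. Then $S_0$ is subnormal in $J$.

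Suppose that $S_0$ is not strongly normal in $J$. By Lemma~\ref{step} there is $y\in J$ with $y^*S_0y\subseteq\Nor(S_0)$ and $y^*S_0y\not\subseteq S_0$. By Lemma~\ref{normalizing}, the closed subset $\la S_0,y^*S_0y\ra\subseteq J$ is subnormal in $H$. This contradicts the choice of $S_0$.

Hence $x^*Tx\subseteq J\subseteq\Nor(S_0)$, and Lemma~\ref{normalizing} shows that $J=\la S_0,x^*Tx\ra$ is subnormal in $H$.
\end{proof}

\begin{corollary}\label{lattice}
The subnormal fusion subcategories of a fusion category form a sublattice of the lattice of all its fusion subcategories. The same holds for the subnormal based subrings of a based ring and for the subnormal closed subsets of a finite association scheme.
\end{corollary}

\begin{corollary}
Let $\C$ be a nilpotent fusion category and let $X$ be a simple object. Then the fusion subcategory generated by $X\ot X^*$ is subnormal in $\C$.
\end{corollary}
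\begin{proof}
Take $S=T=\{e\}$ and $x=X^*$ in Theorem~\ref{join}.
\end{proof}

\begin{remark}
When $H$ is a group, Theorem~\ref{join} is the theorem of \cite{W1}. Some finiteness assumption is needed already in that case, see \cite{LS}.
\end{remark}

\section{Criteria of subnormality}

In this section $H$ is a finite hypergroup. A \emph{maximal} closed subset is one that is maximal among the proper closed subsets.

\subsection{Minimal failure of subnormality}

For groups the next result is Wielandt's zipper lemma \cite{W2}, see also \cite[Theorem 2.9]{I}.

\begin{theorem}\label{zipper}
Let $S$ be a closed subset that is not subnormal in $H$, but is subnormal in every proper closed subset containing it. Then:
\begin{enumerate}
\item[(1)] $S^H=H$;
\item[(2)] $S$ lies in a unique maximal closed subset $M$;
\item[(3)] if $x^*Sx\subseteq M$, then $x\in M$.
\end{enumerate}
\end{theorem}
\begin{proof}
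(1) Otherwise $S$ is subnormal in $S^H\lhd H$, and hence in $H$.

(2) We use induction on $|H\setminus S|$. Since $\Nor(S)\neq H$, there is a maximal closed subset $M$ containing $\Nor(S)$. Suppose that $M'\neq M$ is another maximal closed subset containing $S$. Then $M'\not\subseteq\Nor(S)$, so $S$ is subnormal but not strongly normal in $M'$. By Lemma~\ref{step} there is $x\in M'$ such that $\widetilde S=\la S,x^*Sx\ra$ satisfies
\begin{equation}\label{two}
S\subsetneq\widetilde S\subseteq\Nor(S)\cap M'\subseteq M\cap M'.
\end{equation}

We claim that $\widetilde S$ satisfies the hypothesis of the theorem. It is not subnormal in $H$, because $S\lhd\widetilde S$. Let $K$ be a proper closed subset containing $\widetilde S$; note that $x$ need not lie in $K$. We have $x^*x\subseteq x^*Sx\subseteq K$. So by Lemma~\ref{conjugation}(1) the set $F=xKx^*$ is a proper closed subset, and $x^*Fx=K$. Moreover,
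\[
S\subseteq x(x^*Sx)x^*\subseteq F.
\]
By hypothesis $S$ is subnormal both in $K$ and in $F$. Lemma~\ref{normalizing} with $T=S$ now shows that $\widetilde S$ is subnormal in $K$. This proves the claim.

By induction $\widetilde S$ lies in a unique maximal closed subset, contrary to \eqref{two}.

(3) Let $x^*Sx\subseteq M$. As above, $M^{x^*}=xMx^*$ is a proper closed subset containing $S$. By (2) we get $M^{x^*}\subseteq M$. In particular $xx^*\subseteq M$, so $M^x$ is defined, and Lemma~\ref{conjugation}(1) gives $M\subseteq M^x\neq H$. Thus $M^x=M$, and $x\in\Nor(M)$. By (1), $M$ is not strongly normal in $H$. Hence $\Nor(M)=M$ and $x\in M$.
\end{proof}

\subsection{The criteria}

For a closed subset $S$ let $\Gamma(S)$ be the directed graph with vertex set $H$ and with an arrow $x\to y$ whenever $y\in x^*Sx$. By a \emph{cycle} we mean a closed directed walk of positive length; loops are allowed.

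\begin{theorem}\label{criteria}
For a closed subset $S$ of a finite hypergroup $H$ the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $S$ is subnormal in $H$;
\item[(2)] $S$ is subnormal in $\la S,x\ra$ for every $x\in H$;
\item[(3)] $S$ is subnormal in $\la S,x^*Sx\ra$ for every $x\in H$;
\item[(4)] every cycle of $\Gamma(S)$ lies in $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold because subnormality passes to intermediate closed subsets.

Assume (3), and let $x_0\to x_1\to x_2\to\cdots$ be a periodic walk. Let $(K_i)$ be the descending series of $S$ in $K=\la S,x_0^*Sx_0\ra$. We have $x_1\in K_0$, and $x_{i+1}\in K_i$ implies $x_{i+2}\in K_{i+1}$. So $x_i\in S$ for all large $i$, and by periodicity for all $i$. This proves (4).

Assume (4). We prove (1) by induction on $|H|$. Condition (4) is inherited by the closed subsets containing $S$, so $S$ is subnormal in all the proper ones. Suppose that $S$ is not subnormal in $H$, and let $M$ be as in Theorem~\ref{zipper}. By part (3) of that theorem, every vertex in $H\setminus M$ has an arrow to a vertex in $H\setminus M$. This set is finite and non-empty, so it contains a cycle. Since $S\subseteq M$, this contradicts (4).
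\end{proof}

Following \cite{GRW}, call a fusion category \emph{acyclic} if there is no sequence of non-unit simple objects $X_0,\dots,X_m=X_0$, $m\geq1$, with $X_{i+1}\subseteq X_i\ot X_i^*$ for all $i$. Passing to dual objects shows that this is condition (4) for $S=\{e\}$.

\begin{corollary}\label{acyclic}
For any fusion category $\C$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\C$ is nilpotent;
\item[(2)] every simple object generates a nilpotent subcategory;
\item[(3)] for every simple $X$, the object $X\ot X^*$ generates a nilpotent subcategory;
\item[(4)] $\C$ is acyclic.
\end{enumerate}
The analogous conditions characterize the residually thin finite association schemes.
\end{corollary}

The next example shows why the argument used for commutative fusion rules is not available.

\begin{example}\label{no commutator}
Let $D$ be the dihedral group of order $16$, generated by involutions $s$ and $t$. Let $G=(D\times D)\rtimes\la\sigma\ra$, where $\sigma$ is an involution exchanging the factors, and let $A$ be generated by $a=(t,1)$. Since $G$ is a $2$-group, $G\dc A$ is nilpotent.

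For $x=AgA$ we have $x^*x=\{A,\ Ag^{-1}agA\}$. So $x^*x\subseteq\Nor(\{e\})$ if and only if $g^{-1}ag$ commutes with $a$. This holds for $g_1=\sigma$ and for $g_2=\sigma\cdot(s,1)$, but not for $g_1g_2=(s,1)$.

The same computation applies to the supports of simple objects in the fusion category of $\mathbb{C}A$-bimodules in $G$-graded vector spaces. There the simple objects $X$ for which $X^*\ot X$ is a sum of invertible objects do not span a fusion subcategory.
\end{example}

\begin{example}
Theorem~\ref{criteria} fails for finitely generated infinite hypergroups. Let $G$ be the first Grigorchuk group. It is an infinite, finitely generated $2$-group whose non-trivial normal subgroups have finite index. Let $A=\la a\ra$ be a subgroup of order $2$.

In $G\dc A$ the arrows of $\Gamma(\{e\})$ lead from $AgA$ to $A$ and to $Ag^{-1}agA$. If $g$ is an involution, then $a\cdot g^{-1}ag=(ag)^2$. Since all elements of $G$ have $2$-power order, every infinite walk reaches $e$, and condition (4) holds. But $A$ is not subnormal in $G$. Otherwise its normal closure would be locally nilpotent (see \cite{LS}), and $G$ would be finite.
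\end{example}

\section{Applications}

Let $\X$ be a class of finite groups that contains the trivial group and is closed under subgroups, quotients and extensions. Examples are the solvable groups, and the $\pi$-groups for a set $\pi$ of primes. We use the standard fact that a subnormal $\X$-subgroup of a finite group lies in its largest normal $\X$-subgroup. Thus a finite group generated by subnormal $\X$-subgroups belongs to $\X$.

\subsection{The Baer--Suzuki theorem}

A finite hypergroup $K$ will be called \emph{$\X$-nilpotent} if there is a chain \eqref{chain} with $S=\{e\}$ and all $F_i/F_{i+1}$ in $\X$.

\begin{lemma}\label{image}
Let $K$ be $\X$-nilpotent. Then its closed subsets are $\X$-nilpotent, and the image of any grading of $K$ belongs to $\X$.
\end{lemma}
\begin{proof}
For a closed subset $L$, the group $(F_i\cap L)/(F_{i+1}\cap L)$ embeds in $F_i/F_{i+1}$. For a grading $\pi$, the groups $\pi(F_i)$ form a subnormal series of $\pi(K)$, and $\pi(F_i)/\pi(F_{i+1})$ is a quotient of $F_i/F_{i+1}$.
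\end{proof}

Below, $H_0=H$ and $H_{i+1}=(H_i)_{ad}$, so that $(H_i)$ is the descending series of $\{e\}$ in $H$.

\begin{lemma}\label{generation}
Let $H$ be a finite nilpotent hypergroup and let $i\geq1$. For $x\in H_{i-1}$ the image $G_x$ of $x^*x$ in $H_i/H_{i+1}$ is a subnormal subgroup. These subgroups generate $H_i/H_{i+1}$.
\end{lemma}
\begin{proof}
The sets $x^*x$, $x\in H_{i-1}$, generate $H_i$. Apply Proposition~\ref{key} with $N=H_{i+1}$, $L=H_i$, $T=\{e\}$ and $F=H$. Then $G(T,x)=G_x$, and $G(F,x)$ is the whole group because $x^*Hx=H$.
\end{proof}

\begin{theorem}\label{BS}
Let $H$ be a finite hypergroup. Then $H_{ad}$ is $\X$-nilpotent if and only if $\la x^*x\ra$ is $\X$-nilpotent for every $x\in H$.
\end{theorem}
\begin{proof}
The condition is necessary by Lemma~\ref{image}. Suppose that it holds. Then $H$ is nilpotent by Theorem~\ref{criteria}(3). Each group $G_x$ of Lemma~\ref{generation} is the image of a grading of $\la x^*x\ra$, so it belongs to $\X$. Hence $H_i/H_{i+1}\in\X$ for all $i\geq1$.
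\end{proof}

For $H=G\dc A$ with $A$ a $p$-subgroup of a finite group $G$, and with $\X$ the class of $p$-groups, this is the Baer--Suzuki theorem: if all the groups $\la A,g^{-1}Ag\ra$ are $p$-groups, then so is the normal closure of $A$.

Recall that in a faithfully graded based ring all components have the same Frobenius--Perron dimension \cite[Proposition 8.20]{ENO1}. So for closed subsets $E\lhd F$ of the basis we have
\begin{equation}\label{index}
\FPdim(F)=|F/E|\,\FPdim(E).
\end{equation}

\begin{corollary}\label{p-power}
Let $\C$ be a fusion category in characteristic $0$ and let $p$ be a prime. Suppose that for every simple object $X$, the subcategory generated by $X\ot X^*$ has Frobenius--Perron dimension a power of $p$. Then $\FPdim(\C_{ad})$ is a power of $p$.
\end{corollary}
\begin{proof}
By \cite[Theorem 8.28]{ENO1}, a fusion category of dimension $p^n>1$ has a faithful grading by $\mathbb{Z}/p\mathbb{Z}$. By \eqref{index} and induction it is $\X$-nilpotent for the class $\X$ of $p$-groups. Now apply Theorem~\ref{BS} and \eqref{index}.
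\end{proof}

\subsection{Solvability}

When $\X$ is the class of solvable groups, the $\X$-nilpotent hypergroups are the \emph{solvable} hypergroups of \cite{VZ}. The corresponding fusion categories are the \emph{cyclically nilpotent} ones of \cite{ENO2}.

\begin{theorem}\label{thompson}
A finite hypergroup is solvable if and only if each closed subset generated by two elements is solvable. In particular, a fusion category is cyclically nilpotent if and only if any two of its simple objects generate a cyclically nilpotent subcategory.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{image}. Suppose that $\la x,y\ra$ is solvable for all $x,y\in H$. By Theorem~\ref{criteria}(2), $H$ is nilpotent. A subgroup of $H_i/H_{i+1}$ with two generators is the image of some $\la x,y\ra$ with $x,y\in H_i$, so it is solvable by Lemma~\ref{image}. By Thompson's theorem \cite{T}, a finite group is solvable if all its subgroups with two generators are. Hence every $H_i/H_{i+1}$ is solvable.
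\end{proof}

\subsection{The dimension of the adjoint subring}

Let $R$ be a nilpotent based ring with basis $H$, and let $R_{ad}$ be the span of $H_{ad}$. By \eqref{index},
\begin{equation}\label{product}
\FPdim(R_{ad})=\prod_{i\geq1}|H_i/H_{i+1}|.
\end{equation}
By \cite[Theorem 5.2]{GN}, the ratio $\FPdim(R_{ad})/\FPdim(x)^2$ is an integer for every $x\in H$. So $\FPdim(x)^2$ is a rational algebraic integer dividing $\FPdim(R_{ad})$. We prove a converse; for related results on commutative rings see \cite{BP}.

\begin{theorem}\label{primes}
Let $R$ be a nilpotent based ring. A prime divides $\FPdim(R_{ad})$ if and only if it divides $\FPdim(x)^2$ for some basic element $x$.
\end{theorem}
\begin{proof}
Let $\pi$ be the set of primes dividing some $\FPdim(x)^2$. By \eqref{product} we must show that $H_i/H_{i+1}$ is a $\pi$-group for $i\geq1$. By Lemma~\ref{generation} it is enough to show that $|G_x|$ divides $\FPdim(x)^2$ for $x\in H_{i-1}$.

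From now on products of basic elements are taken in $R$. Write $d=\FPdim$, and let $(\ ,\ )$ be the inner product for which $H$ is orthonormal. Put $N=H_{i+1}$, and for a coset $g\in H_i/N$ put
\[
r_g=\sum_{z\in g}d(z)\,z .
\]
For $z\in N$ and $v\in g$ we have $(r_gz,v)=(r_g,vz^*)=d(v)d(z)$, so $r_gz=d(z)r_g$. Also $d(r_g)$ does not depend on $g$.

Let $g\in G_x$. By Proposition~\ref{key}(1), $g$ fixes the coset $xN$. So $xr_g$ lies in the real span of $xN$, and it is an eigenvector of right multiplication by each $z\in N$, with eigenvalue $d(z)$. The span of $xN$ is an indecomposable based right module over the span of $N$. By the Frobenius--Perron theorem such an eigenvector is unique up to a scalar. Since $d(xr_g)=d(xr_1)$, we get $xr_g=xr_1$. Consequently,
\[
(x^*x,r_g)=(x,xr_g)=(x,xr_1)=(x^*x,r_1).
\]
All basic elements occurring in $x^*x$ have degrees in $G_x$. Summing over $g\in G_x$ gives
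\[
d(x)^2=|G_x|\,(x^*x,r_1).
\]
The last factor is an algebraic integer, so $|G_x|$ divides $d(x)^2$.
\end{proof}

\end{document}
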